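# Universality of twisted planes

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, over any field $K$, every algebra $R$ of countable dimension is a subalgebra of a twisted tensor product of $K[x]$ with $K[y]$. This twisted product can be taken to be simple, free over $R$, and with bijective twisting map. In degrees at least three its Hochschild homology is that of $R$, and its global dimension is that of $R$ whenever the latter is at least two. The proof uses a rewriting method in which the leading monomial of a relation depends on the letters that surround it.

**Keywords:** twisted tensor product, twisted plane, embedding theorem, simple algebra, Hochschild homology.

## Introduction

Since the work of Čap, Schichl and Vanžura [7], a central question about twisted tensor products has been to describe all those with two given factors. When the factors are $K[x]$ and $K[y]$ they are called twisted planes. These are the algebras in which the monomials $x^iy^j$ form a basis.

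Guccione, Guccione and Valqui [11] began their classification and found a family beyond the Ore extensions. Later progress has concerned mainly the graded case. Conner and Goetz [10] determined the quadratic planes. Bances and Valqui [3], [4] sorted the graded planes into a few explicit families and one remaining case, and noted that the problem without a grading appeared to be much harder.

The analogy with groups suggests that twisted planes should be very restricted. A product of two abelian groups is metabelian, by Itô's theorem [12], and the exact products of two infinite cyclic groups are known [9]. We show that for algebras the opposite is true. Our main result, proved in Theorems 4.1.1 and 4.2.1, is the following.

> Let $K$ be any field and $R$ any $K$-algebra of countable dimension. Then $R$ is a subalgebra of a simple twisted plane $A=K[x]\otimes_\sigma K[y]$ with $\sigma$ bijective. Moreover, $A$ is the direct sum of $R$ and a free $R$-bimodule, and $HH_n(A)\cong HH_n(R)$ for all $n\ge3$.

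Countable dimension is obviously necessary, so this determines the subalgebras of twisted planes. In particular, a property that passes to subalgebras holds for all twisted planes only if it holds for all algebras of countable dimension. Any list of twisted planes would also have to realize the higher Hochschild homology of every such algebra. In this sense the general classification problem has a negative answer, even for simple planes with bijective twisting map. Our planes are not graded, and the case left open in [3] is not treated here.

Malcev [15] embedded every algebra of countable dimension in an algebra with two generators. Over a countable field the latter can be chosen simple, by Bokut, Chen and Mo [6]. In our theorem the field is arbitrary, and the ordered monomials in the two generators form a basis, in either order. Infinite homological dimension was already known to be compatible with a bijective twisting map, for finite-dimensional factors [14].

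We obtain $A$ from the free product of $R$ and $K\langle x,y\rangle$ by imposing relations
$$w=x^{5D}y^{5D}+x^{3D}+y^{3D}+c,\qquad c\in\{0,1\},$$
and their mirror images, for suitable words $w$ and rapidly growing integers $D$. The idea of forcing the elements, one after another, to be expressions in high powers comes from Muranov's construction of boundedly generated groups [16].

The difficulty is to keep the monomials $x^iy^j$ independent while remaining able to continue. For this we let each of the four nonconstant monomials of a relation be the leading one in some context, and we prove termination with a weight that depends on the lengths of the runs of $x$'s and $y$'s. The passage from termination to normal forms follows Bergman's diamond lemma [5]. The freeness of the relation module is modelled on Anick's treatment of relations without overlaps [1]. A different small cancellation theory for rings is developed in [2].

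The following table shows some of the simple twisted planes that we obtain.

| Algebra $R$ | Property of $A$ | Reference |
|---|---|---|
| Group algebra of a countable group $G$ | $G$ embeds in the group of units | Corollary 4.1.2 |
| Leavitt algebra of type $(1,2)$ | $A\cong A^2$ as left modules | Corollary 4.1.2 |
| $K[t_1,\dots,t_d]$, $d\ge2$ | Global dimension $d$ | Corollary 4.2.2 |
| $K[t]/\langle t^2\rangle$ | Infinite global dimension | Corollary 4.2.2 |

# Chapter 1. Preliminaries

## 1.1. Twisted planes

Throughout, $K$ is a field. Algebras are associative, unital and nonzero, subalgebras contain the unit, and "countable" includes "finite".

**Definition 1.1.1.** A *twisted plane* is an algebra $A$ with two elements $x,y$ such that the products $x^iy^j$, $i,j\ge0$, form a basis. Its *twisting map*
$$\sigma:K[y]\otimes K[x]\to K[x]\otimes K[y]$$
sends $y^j\otimes x^i$ to the expression of $y^jx^i$ in this basis.

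This is the twisted tensor product $K[x]\otimes_\sigma K[y]$ of [7], [11]. The map $\sigma$ is bijective if and only if the products $y^jx^i$ also form a basis.

Put $P=K[\xi,\eta]$. Any algebra with two chosen elements $x,y$ is a $P$-module via $\xi^i\eta^j\cdot a=x^iay^j$, and its two-sided ideals are $P$-submodules. It is a twisted plane exactly when it is free over $P$ with basis $\{1\}$.

## 1.2. Words

Fix an algebra $R$ of countable dimension with a basis $\{1\}\cup\mathcal R$. Let $F$ be the free product of $R$ and $K\langle x,y\rangle$. We consider words in the alphabet $\{x,y\}\cup\mathcal R$, write $|W|$ for the length of $W$, and write $1$ for the empty word. A subword is always taken together with its position.

A word is *reduced* if no two letters of $\mathcal R$ are adjacent. The reduced words form a basis of $F$. A *contraction* deletes two adjacent letters of $\mathcal R$ or replaces them by one letter of $\mathcal R$. In $F$, every word is a linear combination of reduced words obtained from it by contractions.

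A *run* is a maximal nonempty subword consisting only of $x$'s or only of $y$'s. The *mirror image* $\overline W$ of $W$ is obtained by exchanging $x$ and $y$. Every definition and statement below has a mirror image, which we use without restating it.

A *block* is a nonempty word $x^iy^j$. A *factorization* of $W$ writes $W$ as a product of *pieces*, each of which is a block or a letter of $\mathcal R$. Its *cuts* are the positions between pieces and the two ends of $W$.

The *standard factorization* has cuts only at the ends of $W$, in the middle of each subword $yx$, and on both sides of each letter of $\mathcal R$. Every factorization refines it. Every run has a standard cut at one of its ends: a run of $x$'s at its left end, and a run of $y$'s at its right end.

## 1.3. The weights $g_D$

For an integer $D\ge1$, let $Z_D\subset\mathbb N_0^2$ be the union of the three disjoint sets
$$[5D,10D)\times[5D,10D),\qquad [5D,\infty)\times[3D,4D),\qquad [3D,4D)\times[5D,\infty).$$
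Using the distance given by the maximum norm, define
$$g_D(i,j)=2\min\{D,\max\{i,j\}\}+\max\{0,\;D-\operatorname{dist}((i,j),Z_D)\}.$$

**Lemma 1.3.1.**

1. We have $0\le g_D(i,j)\le3D$, and $g_D(i,j)=3D$ if and only if $(i,j)\in Z_D$. If $\min\{i,j\}\le2D$, then $g_D(i,j)=2\min\{D,\max\{i,j\}\}$.
2. Changing one variable by $n$ changes $g_D$ by at most $2\min\{n,D\}=g_D(n,0)=g_D(0,n)$.
3. The value $g_D(i,j)$ depends only on $\min\{i,11D\}$ and $\min\{j,11D\}$.

**Proof.** Item (1) follows from $Z_D\subset[3D,\infty)^2$. Since $g_D$ is symmetric, in (2) we may fix $i$ and vary $j$. If $i<D$, the second summand vanishes, and the first is $2$-Lipschitz with values in $[0,2D]$. If $i\ge D$, the first summand is constant, and the second is $1$-Lipschitz with values in $[0,D]$.

For (3), let $i\ge11D$. Only the second part of $Z_D$ can be at distance less than $D$ from $(i,j)$, and the distance to it does not depend on $i$. $\square$

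The *weight* of a factorization is the sum of $g_D(i,j)$ over its blocks $x^iy^j$. Two adjacent blocks inside one standard block have the form $x^iy^j,\,y^n$ or $x^n,\,x^iy^j$. By Lemma 1.3.1(2), merging them does not increase the weight. Hence the standard factorization has the least weight.

**Definition 1.3.2.** We write $g_D(W)$ for this least weight, and we put $\overline g_D(W)=g_D(\overline W)$. A word is *$E$-long* if it begins with $x^E$ and ends with $y^E$.

**Lemma 1.3.3.** Let $h$ be $g_D$ or $\overline g_D$, and let $E\ge11D$.

1. We have $h(WW')\le h(W)+h(W')\le h(WW')+6D$ and $h(W)\le2|W|$.
2. Contractions do not increase $h$.
3. Lengthening a run of length at least $E$ does not change $h$.
4. Suppose that $s$ does not end with $x$ and $t$ does not begin with $y$. Then $h(sUt)-h(U)$ is the same for all $E$-long words $U$.

**Proof.** For (1), concatenate two factorizations, cut one at a single position, or factor into single letters. For (2), note that the letters of $\mathcal R$ are pieces of weight zero. Item (3) follows from Lemma 1.3.1(3).

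In (4), if $h=g_D$, the ends of $U$ are standard cuts of $sUt$, so the difference is $h(s)+h(t)$. If $h=\overline g_D$, the blocks have the form $y^jx^i$. The first run of $U$ is then a block of $U$, and in $sUt$ it is joined to the final run of $y$'s of $s$, if there is one. The last run of $U$ behaves similarly, and no other block is affected. By Lemma 1.3.1(3), the weights involved do not depend on the lengths of these two runs of $U$. $\square$

**Lemma 1.3.4.** Let $E\ge1$. Take $n$ disjoint nonempty subwords of $W$, none of which meets a run of length at least $E$. If each is replaced by a word of length at most $E$, then $g_D$ increases by at most $10nE$.

**Proof.** Each endpoint of these subwords is at distance less than $E$ from a standard cut. Add the $2n$ endpoints as cuts, one at a time.

Each new cut splits a block into two, one of which has length less than $E$. That one weighs at most $2E$, and by Lemma 1.3.1(2) the other weighs at most $2E$ more than the original block. So the weight grows by at most $8nE$.

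The $n$ subwords are now unions of pieces. Replace them by the new words, factored into single letters. This adds at most $2nE$. $\square$

# Chapter 2. The relation $w=x^{5D}y^{5D}+x^{3D}+y^{3D}+c$

## 2.1. Leading monomials

No multiplicative well-order on words satisfies $yx>x^ny^n$ with $n\ge2$. It would give $y^2x>yx^ny^n>x^ny^nx^{n-1}y^n$, and the last word contains $y^2x$. So we cannot simply declare $w$ to be the leading monomial of our relation.

**Definition 2.1.1.** An *$xy$-core* is a reduced word, possibly empty, that neither begins with $x$ nor ends with $y$. A *rule of type $xy$* consists of a nonempty $xy$-core $w$, a scalar $c\in\{0,1\}$, an odd integer $D$ and an even integer $\delta$, with $2|w|+|\delta|<D/2$. We denote the rule by its relation
$$\rho=w-x^{5D}y^{5D}-x^{3D}-y^{3D}-c .$$
Its *monomials* are the five words $w$, $x^{5D}y^{5D}$, $x^{3D}$, $y^{3D}$ and $1$. For $a,b\ge0$, its *leading monomial in the context $(a,b)$* is
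$$m(a,b)=\begin{cases}w&\text{if } g_D(x^awy^b)+\delta>3D,\\ x^{5D}y^{5D}&\text{otherwise, if } a,b<5D,\\ y^{3D}&\text{otherwise, if } a\ge5D,\\ x^{3D}&\text{otherwise, if } b\ge5D.\end{cases}$$
Cores and rules of type $yx$ are the mirror images of these.

Item (2) of the next lemma shows that the last two cases do not overlap.

**Lemma 2.1.2.**

1. If $m(a,b)=w$, then $a,b>D/4$.
2. Otherwise $\min\{a,b\}<D$ and $g_D(x^awy^b)+\delta<3D$. In this case $m(a,b)$ is the only monomial $m\ne w$ for which $x^amy^b=x^iy^j$ with $(i,j)\in Z_D$.
3. The monomial $m(a,b)$ depends only on $\min\{a,11D\}$ and $\min\{b,11D\}$.

**Proof.** Since $w$ is a nonempty core, no block of $x^awy^b$ meets both $x^a$ and $y^b$. Hence each block has an exponent at most $|w|<D/4$. By Lemma 1.3.1(1), the integer $g_D(x^awy^b)$ is even and depends only on $\min\{a,D\}$ and $\min\{b,D\}$. This gives (3). Together with Lemma 1.3.3(1), it also gives
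$$0\le g_D(x^awy^b)-2\min\{a,D\}-2\min\{b,D\}\le2|w|. \tag{2.1.1}$$

If $m(a,b)=w$, then (2.1.1) yields $2a>D-2|w|-|\delta|>D/2$, and the same holds for $b$. This proves (1).

If $a,b\ge D$, then $g_D(x^awy^b)+\delta\ge4D+\delta>3D$. So in (2) we have $\min\{a,b\}<D$. The inequality in (2) is strict because its left side is even and $3D$ is odd.

Suppose that $b<D$; the case $a<D$ is symmetric. Then $(a,b)$ and $(a+3D,b)$ are not in $Z_D$. The point $(a,b+3D)$ is in $Z_D$ exactly when $a\ge5D$, and $(a+5D,b+5D)$ is in $Z_D$ exactly when $a<5D$. $\square$

**Definition 2.1.3.** Given words $s,t$, write $s=s'x^a$ and $t=y^bt'$ with $a,b$ maximal, and let $m=m(a,b)$. We call the decomposition $W=s\,m\,t$ an *occurrence* of $\rho$ in $W$. Its *centre* is $m$ and its *span* is $x^amy^b$. A *replacement* at this occurrence changes $m$ into another monomial of $\rho$.

**Lemma 2.1.4.** Let $\rho$ be a rule of type $xy$.

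1. The span of an occurrence in $W$ begins with a run of $x$'s of $W$ and ends with a run of $y$'s of $W$, both of length greater than $D/4$. In particular its ends are standard cuts.
2. The centre meets no run of $W$ of length at least $11D$.
3. Distinct occurrences of $\rho$ in $W$ have disjoint spans.

**Proof.** If the centre is $w$, then $a,b>D/4$, and the runs of $W$ that meet $w$ are runs of $w$. Otherwise the span is a block $x^iy^j$ with $(i,j)\in Z_D$, and the runs that meet the centre have length less than $10D$. This proves (1) and (2).

By (1), spans are unions of standard pieces. A span with centre different from $w$ is a single block with both exponents at least $3D$. In a span with centre $w$, every block has an exponent less than $D/4$, and the first piece is the only one whose $x$-exponent exceeds $D/4$.

Hence two spans that share a piece are of the same kind. If they are single blocks, they coincide, and the part of $Z_D$ containing $(i,j)$ determines the centre and its position. If both centres are $w$, both spans start at the last block with $x$-exponent greater than $D/4$ that is not to the right of the common piece. In both cases the occurrences are equal. $\square$

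## 2.2. Admissible sequences

We define *admissible sequences* of rules $\rho_1,\dots,\rho_k$ recursively, together with an integer $E_k$ and a function $\Phi_k$ from words to $\mathbb N_0$. The empty sequence is admissible, with $E_0=1$ and $\Phi_0=0$.

A word is *$k$-normal* if it is reduced and contains no occurrence of $\rho_1,\dots,\rho_k$. An $xy$-core $v$ is *$k$-stable* if $x^{E_k}vy^{E_k}$ is $k$-normal. A $yx$-core $v$ is *$k$-stable* if $y^{E_k}vx^{E_k}$ is $k$-normal.

Suppose that $\rho_1,\dots,\rho_{k-1}$ is admissible, with cores $w_j$ and parameters $D_j$. Write $E=E_{k-1}$ and $\Phi=\Phi_{k-1}$. By the recursion, $\Phi=\sum_{j<k}n_jh_j$, where the $n_j$ are positive integers and $h_j\in\{g_{D_j},\overline g_{D_j}\}$.

To add a rule of type $xy$, choose any nonempty $(k-1)$-stable $xy$-core $w=w_k$ and put
$$Q=22E,\qquad \delta=Q\big(\Phi(x^Ewy^E)-\Phi(x^Ey^E)\big),\qquad C=18\sum_{j<k}n_jD_j+\max_{j\le k}\Phi(w_j).$$
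Choose any odd integer $D=D_k$ with
$$D>2|\delta|+4|w|+4QC+20E, \tag{2.2.1}$$
and then any $c\in\{0,1\}$. These data define $\rho_k$, and we set
$$E_k=11D,\qquad \Phi_k=Q\,\Phi+g_D .$$
A rule of type $yx$ is added by the mirror procedure, which uses $\overline g_D$.

**Remark 2.2.1.** The $E_k$ increase with $k$, and the following facts hold.

**(a)** The monomials of $\rho_1,\dots,\rho_k$ have length at most $E_k$. The centres of their occurrences meet no run of length at least $E_k$, by Lemma 2.1.4(2).

**(b)** Whether $s\,m\,t$ is an occurrence of one of these rules depends only on $m$, the last $E_k$ letters of $s$ and the first $E_k$ letters of $t$. This follows from Lemma 2.1.2(3).

**(c)** Changing any subword of a word into a monomial $n$ of $\rho_1,\dots,\rho_k$ increases $\Phi_{k-1}$ by at most $C$.

To see (c), put $C_0=6\sum_{j<k}n_jD_j$. Lemma 1.3.3(1) gives $\Phi(snt)\le\Phi(smt)+2C_0+\Phi(n)$. Either $n$ is some $w_j$, or $n$ has at most two runs and then $\Phi(n)\le C_0$.

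The next proposition is the heart of the construction.

**Proposition 2.2.2.** Let $\rho_1,\dots,\rho_k$ be admissible and let $W$ be a word.

1. Distinct occurrences of these rules in $W$ have disjoint centres.
2. A replacement at one occurrence strictly lowers $\Phi_k$. So do simultaneous replacements at two distinct occurrences.

**Proof.** We use induction on $k$, the case $k=0$ being empty. By symmetry we may assume that $\rho_k$ has type $xy$. We keep the notation above and write $g=g_D$. Occurrences of $\rho_k$ are called *new*, and the others *old*. By (2.2.1) and Lemma 2.1.4(1), new spans are $E$-long.

*Proof of (1).* We claim that an old centre is disjoint from every new span. By Remark 2.2.1(a) it does not meet the two end runs of the span. So if it meets the span, then the span is $x^awy^b$ and the old centre lies inside $w$. By Remark 2.2.1(b), this gives an old occurrence in $x^Ewy^E$, contrary to the stability of $w$.

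The claim, Lemma 2.1.4(3) and the inductive hypothesis prove (1).

*Proof of (2).* Consider a replacement of $m$ by $n$ at a new occurrence. Write
$$W=s'Ut',\qquad U=x^amy^b,\qquad U_1=x^any^b,$$
where $U$ is the span. Call the replacement *shallow* if $U_1$ is $E$-long, and *steep* otherwise.

For a steep replacement we claim that
$$g(U)-g(U_1)>D/2. \tag{2.2.2}$$
Indeed, $g(U)\ge3D-|\delta|$ by the definition of $m(a,b)$ and Lemma 2.1.2(2). If $n\ne w$, then $U_1=x^iy^j$ with $\min\{i,j\}<E$, so $g(U_1)\le2D$. If $n=w$, then $\min\{a,b\}<E$, and (2.1.1) gives $g(U_1)\le2D+2E+2|w|$. Now (2.2.2) follows from (2.2.1).

We distinguish four cases.

**Case 1: one or two replacements, all old.** By induction, $\Phi$ drops by at least $1$. By Lemma 1.3.4 and Remark 2.2.1(a), $g$ rises by at most $20E<Q$. Hence $\Phi_k=Q\Phi+g$ drops.

**Case 2: a steep replacement, alone or together with one that is steep or old.** The ends of new spans are standard cuts. So $g(W)$ is the sum of the weights of the new spans involved and of the subwords complementary to them. An old centre lies in one of these complementary subwords, by the claim in (1).

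Apply (2.2.2) to the spans and Lemma 1.3.4 to that subword, and then use the subadditivity of $g$. It follows that $g$ drops by more than $D/2-10E$. By Remark 2.2.1(c), $\Phi$ rises by at most $2C$. Since $D/2-10E>2QC$, the value of $\Phi_k$ drops.

**Case 3: a single shallow replacement.** Both $U$ and $U_1$ are $E$-long. Lemma 1.3.3(4) applies to each $h_j$ with $j<k$, and the ends of $U$ and of $U_1$ are standard cuts of the respective words. Therefore
$$\Phi_k(s'Ut')-\Phi_k(s'U_1t')=\Phi_k(U)-\Phi_k(U_1).$$
Put $\kappa=Q\,\Phi(x^Ey^E)$. For exponents at least $E$, Lemma 1.3.3(3) gives
$$\Phi_k(x^iy^j)=\kappa+g(i,j),\qquad \Phi_k(x^awy^b)=\kappa+\delta+g(x^awy^b).$$
If $m=w$, then $\Phi_k(U)>\kappa+3D\ge\Phi_k(U_1)$. If $m\ne w$, then Lemmas 2.1.2(2) and 1.3.1(1) give $\Phi_k(U)=\kappa+3D>\Phi_k(U_1)$.

All single replacements have now been treated.

**Case 4: a shallow replacement together with a second one.** Perform the shallow replacement first. The centre of the second occurrence lies in $s'$ or in $t'$, and we check that it is still the centre of an occurrence of the same rule.

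If the second occurrence is old, this follows from Remark 2.2.1(b), since $U$ and $U_1$ both begin with $x^E$ and end with $y^E$. If it is new, its whole span lies in $s'$ or in $t'$. Its context is then unchanged, since $U_1$ begins with $x$ and ends with $y$.

Thus we are performing two single replacements in succession, and each lowers $\Phi_k$. $\square$

# Chapter 3. The family $A_k$

In this chapter $\rho_1,\dots,\rho_k$ is an admissible sequence, $I_k$ is the ideal of $F$ that it generates, and $A_k=F/I_k$.

## 3.1. Normal words

Let $B_k$ be the free $F$-bimodule on symbols $\theta_1,\dots,\theta_k$, and let $d:B_k\to F$ be the bimodule map with $d(\theta_j)=\rho_j$. Let $T_k\subset\ker d$ be the sub-bimodule generated by the elements
$$\theta_iu\rho_j-\rho_iu\theta_j,\qquad u\in F,\quad 1\le i,j\le k.$$

**Theorem 3.1.1.** The $k$-normal words form a basis of $A_k$, and $\ker d=T_k$.

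**Proof.** The elements $e=s\theta_jt$, with $s,t$ reduced, form a $K$-basis of $B_k$. Let $m$ be the leading monomial of $\rho_j$ in the context determined by $s$ and $t$, and put $W(e)=smt$.

This word is reduced: either $m$ is a nonempty word in $x,y$, or $m=w_j$ and both exponents of the context are positive. So the basis elements $e$ correspond bijectively to the occurrences in reduced words.

Call $\Phi_k(W(e))$ the *height* of $e$. By Proposition 2.2.2(2), it is the maximum of $\Phi_k(snt)$ over the monomials $n$ of $\rho_j$. Since contractions do not increase $\Phi_k$, we obtain
$$d(e)=\pm W(e)+(\text{a combination of reduced words with smaller }\Phi_k). \tag{3.1.1}$$
For the same reason, if $s,t$ are arbitrary words, then $s\theta_jt$ is a combination of basis elements of height at most $\max_n\Phi_k(snt)$.

For each reduced word $W$ that is not $k$-normal, choose one basis element $e_W$ with $W(e_W)=W$. Let $B'$ be their linear span. We prove that $B_k=T_k+B'$ by induction on the height.

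It suffices to show that two distinct basis elements $e,e'$ with the same word $W$ agree up to sign, modulo $T_k$ and elements of smaller height. By Proposition 2.2.2(1), after exchanging them if necessary, we can write
$$W=s\,m\,u\,m'\,t,\qquad e=s\theta_ium't,\qquad e'=smu\theta_jt.$$
Expand $s(\theta_iu\rho_j-\rho_iu\theta_j)t\in T_k$. We obtain $\pm e\pm e'$, plus multiples of $s\theta_iun't$ with $n'\ne m'$, plus multiples of $snu\theta_jt$ with $n\ne m$. Here $n$ and $n'$ denote monomials of $\rho_i$ and $\rho_j$.

By Proposition 2.2.2(2), $\Phi_k(snun't)<\Phi_k(W)$ whenever $(n,n')\ne(m,m')$. So all these extra terms are combinations of elements of smaller height, as required.

It follows that $I_k=d(B')$. Take a nontrivial combination of the $d(e_W)$, and a word $W$ with the largest $\Phi_k$ among those involved. By (3.1.1), this non-normal word appears in the combination with nonzero coefficient. Hence $d$ is injective on $B'$, which gives $\ker d=T_k$. It also follows that the $k$-normal words are independent modulo $I_k$. They span $A_k$ by (3.1.1) and induction on $\Phi_k$. $\square$

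## 3.2. Stable cores

**Proposition 3.2.1.** The $k$-stable $xy$-cores form a basis of $A_k$ as a $P$-module, and the empty word is one of them.

**Proof.** Write $E=E_k$. By Remark 2.2.1(a), the word $x^Ey^E$ is $k$-normal, so the empty core is stable.

By Remark 2.2.1(a) and (b), if $v$ is stable, then $x^{E+i}vy^{E+j}$ is $k$-normal for all $i,j\ge0$. These words are distinct for distinct triples $(v,i,j)$. A $P$-linear relation among stable cores, multiplied by $\xi^E\eta^E$, would therefore contradict Theorem 3.1.1.

Every reduced word has the form $x^ivy^j$ with $v$ an $xy$-core. So it remains to show that every core $v$ is a $P$-combination of stable ones. We use induction on $\Phi_k(x^Evy^E)$.

If $v$ is not stable, then $x^Evy^E$ contains an occurrence, whose centre $m$ lies in $v$ by Remark 2.2.1(a). Write $v=smt$. In $A_k$, the word $v$ is a combination of the words $snt$, where $n\ne m$ runs over the other monomials of the rule. By contractions, each $snt$ is a combination of reduced words $x^iv'y^j$ with $v'$ a core. Lemma 1.3.3 and Proposition 2.2.2 give
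$$\Phi_k(x^Ev'y^E)=\Phi_k(x^{E+i}v'y^{E+j})\le\Phi_k(x^Esnt\,y^E)<\Phi_k(x^Evy^E),$$
and the inductive hypothesis applies to $v'$. $\square$

In particular, the products $x^iy^j$ are linearly independent in $A_k$. By the mirror statement, so are the products $y^jx^i$.

**Lemma 3.2.2.** Let $v$ be a word with $|v|\le D_k/4$.

1. If $v$ is $(k-1)$-normal, then it is $k$-normal.
2. If $v$ is a $(k-1)$-stable $xy$-core and $v\ne w_k$, then it is $k$-stable.

**Proof.** Item (1) follows from Lemma 2.1.4(1).

For (2), the word $x^{E_k}vy^{E_k}$ contains no occurrence of an earlier rule, by Remark 2.2.1(a) and (b). Its only runs of length greater than $D_k/4$ are the first and the last. So an occurrence of $\rho_k$ would have the whole word as its span, and $\rho_k$ would have type $xy$. Its centre would meet neither end run, by Lemma 2.1.4(2). This forces the centre to be $w_k$, and hence $v=w_k$. $\square$

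**Corollary 3.2.3.** Let $v_1,\dots,v_r$ be distinct nonempty $k$-stable $xy$-cores. The sequence can be extended admissibly by $r$ rules of type $xy$ with these cores, in this order. At each step, any sufficiently large odd $D$ and then any $c\in\{0,1\}$ may be chosen. In $A_{k+r}$, each $v_i$ lies in $P\cdot1$.

**Proof.** Take every new $D$ to be at least $4\max_i|v_i|$. By Lemma 3.2.2(2), each core remains stable until its turn comes. $\square$

# Chapter 4. The twisted planes that contain $R$

## 4.1. Existence of the twisting map

**Theorem 4.1.1.** Let $K$ be a field, $R$ a $K$-algebra of countable dimension and $N\in\mathbb N$. There is a twisted plane $A=K[x]\otimes_\sigma K[y]$ such that:

1. $R$ is a subalgebra of $A$, and $A$ is the direct sum of $R$ and a free $R$-bimodule;
2. $\sigma$ is bijective;
3. $A$ is simple;
4. the words in $x,y$ of length at most $N$ are linearly independent in $A$.

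**Proof.** Enumerate the reduced words as $W_1,W_2,\dots$. We construct an infinite admissible sequence subject to the following requirement:

$(*)$ $D_k\ge4N$, and $D_k\ge4|v|$ for every word $v$ that appears when $W_1,\dots,W_k$ are expanded in the $(k-1)$-normal basis of $A_{k-1}$.

This is only a lower bound on $D_k$ in terms of the earlier rules, so it is compatible with Corollary 3.2.3. For $n=1,2,\dots$ in turn, we carry out three steps. Each adds finitely many rules, and $k$ always denotes the current number of rules.

**Step 1.** Write $W_n$ as a $P$-combination of $k$-stable $xy$-cores, by Proposition 3.2.1. Apply Corollary 3.2.3 to the nonempty cores that appear. From then on, $W_n$ lies in the span of the $x^iy^j$.

**Step 2.** Do the mirror image of Step 1. From then on, $W_n$ lies in the span of the $y^jx^i$.

**Step 3.** Let $J=\{0,\dots,n\}^2$. We arrange that every nonzero
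$$f=\sum_{(i,j)\in J}f_{ij}x^iy^j,\qquad f_{ij}\in K,$$
generates the unit ideal.

Let $S_k$ be the set of vectors $(p_{ij})\in P^J$ such that, for every such $f$, the element $\sum f_{ij}\,p_{ij}\cdot1$ lies in the two-sided ideal of $A_k$ generated by $f$. This is a $P$-submodule of $P^J$, and it can only grow when rules are added.

Suppose that $S_k\ne P^J$, and choose a standard basis vector $e_\iota\notin S_k$. Put $E=E_k$ and
$$v_{ij}=y\,x^{E+i}y^{E+j}x,\qquad (i,j)\in J.$$
These are distinct $xy$-cores. They are $k$-stable: by Remark 2.2.1(a), a centre in $x^Ev_{ij}y^E$ would be a single letter $x$ or $y$, and no rule has such a monomial.

Apply Corollary 3.2.3 to these cores, taking $v_\iota$ last. In the resulting algebra $A_l$ we have $v_{ij}=p_{ij}\cdot1$, where $p_{ij}=\xi^{5D}\eta^{5D}+\xi^{3D}+\eta^{3D}+c$ with the parameters of the corresponding rule. The two choices of the last $c$ give vectors $(p_{ij})$ that differ by $e_\iota$. So we can choose it with $(p_{ij})\notin S_k$. On the other hand, for every $f$,
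$$yx^E\,f\,y^Ex=\sum f_{ij}v_{ij}=\sum f_{ij}\,p_{ij}\cdot1\quad\text{in }A_l .$$
Hence $(p_{ij})\in S_l$, and $S_l$ is strictly larger than $S_k$.

Since $P^J$ is noetherian, finitely many repetitions lead to $S_k=P^J$. Taking the standard basis vectors, we see that the ideal generated by $f$ then contains every scalar $f_{ij}$. This completes Step 3.

The sequence is infinite, because by Proposition 3.2.1 no $A_k$ is spanned by the $x^iy^j$: the core $yx^{E_k}y^{E_k}x$ is $k$-stable. Put $I=\bigcup_kI_k$ and $A=F/I$.

The products $x^iy^j$ are independent in every $A_k$, hence in $A$. They span $A$ by Step 1. So $A$ is a twisted plane. In the same way, Step 2 shows that the $y^jx^i$ form a basis, which is (2). Every nonzero element of $A$ is one of the elements $f$ of Step 3 for some $n$, which gives (3).

Call a word *normal* if it is $k$-normal for all $k$. The normal words are independent in $A$ by Theorem 3.1.1. By $(*)$ and Lemma 3.2.2(1), the $(k-1)$-normal expansion of $W_k$ remains its expansion at all later stages. So the normal words form a basis of $A$. All reduced words of length at most $N$ are normal, which gives (4).

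Finally, the normal words without $x$ and $y$ are exactly $1$ and the letters of $\mathcal R$. So $R$ embeds in $A$. Any other reduced word is uniquely $rvr'$, where $r,r'\in\{1\}\cup\mathcal R$ and $v$ begins and ends with letters from $\{x,y\}$. Spans begin and end with such letters, and $r,r'$ do not affect contexts. Hence $rvr'$ is normal if and only if $v$ is. If $V$ is the linear span of these normal words $v$, then
$$A=R\oplus(R\otimes V\otimes R),$$
which proves (1). $\square$

**Corollary 4.1.2.** Each of the following is achieved by some simple twisted plane $A$ with bijective twisting map.

1. $A$ contains all the members of a given countable family of algebras of countable dimension.
2. The group of units of $A$ contains a given countable group.
3. $A\cong A^2$ as left $A$-modules.

**Proof.** For (1), let $R$ be the tensor product of the family. For (2), let $R$ be the group algebra. For (3), take Leavitt's finitely generated algebra $R$ with $R\cong R^2$ as left modules [13], and apply $A\otimes_R-$. $\square$

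**Remark 4.1.3.** For any algebras $X_0$ and $Y_0$, the algebra $X_0\otimes Y_0\otimes A$ is a twisted tensor product of $X_0[x]$ with $Y_0[y]$. So the embedding statement holds for all such pairs of factors, in particular for polynomial rings in several variables.

It fails if one factor is commutative and the other has finite dimension, since the product then embeds in a matrix ring over the commutative factor. It also fails for graded twisted planes, which have quadratic growth.

## 4.2. Hochschild homology and global dimension

**Theorem 4.2.1.** Let $A$ be the twisted plane constructed above. For every $A$-bimodule $M$ and every $n\ge3$,
$$HH^n(A,M)\cong HH^n(R,M),\qquad HH_n(A,M)\cong HH_n(R,M).$$
In particular $HH_n(A)\cong HH_n(R)$ for $n\ge3$. The left global dimensions satisfy
$$\operatorname{gl.dim}R\le\operatorname{gl.dim}A\le\max\{2,\operatorname{gl.dim}R\}.$$

**Proof.** Let $B=\bigcup_kB_k$, with the surjection $d:B\to I$. By Theorem 3.1.1, $\ker d\subset IB+BI$. Since $d(IB+BI)=I^2$, we get
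$$I/I^2\cong B/(IB+BI),$$
which is a free $A$-bimodule.

For an algebra $\Lambda$, let $\Omega_\Lambda$ be the kernel of the multiplication $\Lambda\otimes\Lambda\to\Lambda$. This bimodule represents derivations. A derivation on $F$ is a derivation on $R$ together with arbitrary values at $x$ and $y$. Therefore
$$\Omega_F\cong(F\otimes_R\Omega_R\otimes_RF)\oplus(F\otimes F)^2 .$$

The sequence $0\to\Omega_F\to F\otimes F\to F\to0$ splits as a sequence of left modules, so it stays exact after applying $A\otimes_F-$. Now apply $-\otimes_FA$ and use $\operatorname{Tor}_1^F(A,A)=I/I^2$. We obtain an exact sequence of $A$-bimodules
$$0\to I/I^2\to(A\otimes_R\Omega_R\otimes_RA)\oplus(A\otimes A)^2\to\Omega_A\to0 .$$

The bimodules $I/I^2$ and $(A\otimes A)^2$ are free. By Theorem 4.1.1(1), $A$ is free over $R$ on each side, so $A^e=A\otimes A^{op}$ is free over $R^e$. The long exact sequence and change of rings give, for $i\ge2$,
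$$\operatorname{Ext}^i_{A^e}(\Omega_A,M)\cong\operatorname{Ext}^i_{A^e}(A^e\otimes_{R^e}\Omega_R,M)\cong\operatorname{Ext}^i_{R^e}(\Omega_R,M).$$
The two ends are $HH^{i+1}(A,M)$ and $HH^{i+1}(R,M)$. The same argument with $\operatorname{Tor}$ treats homology. Free bimodules have no higher Hochschild homology, so Theorem 4.1.1(1) gives $HH_n(R,A)=HH_n(R,R)$ for $n\ge1$.

For left modules $L,L'$ over a $K$-algebra $\Lambda$ one has
$$\operatorname{Ext}^n_\Lambda(L,L')\cong HH^n(\Lambda,\operatorname{Hom}_K(L,L'))$$
by [8, Chapter IX, §4]. Hence $\operatorname{Ext}^n_A(L,L')\cong\operatorname{Ext}^n_R(L,L')$ for all $A$-modules and $n\ge3$. This gives the upper bound.

For the lower bound, let $L$ be a left $R$-module. It is a direct summand of the restriction of $A\otimes_RL$ to $R$, and projective $A$-modules restrict to projective $R$-modules. Thus $\operatorname{pd}_RL\le\operatorname{pd}_A(A\otimes_RL)$. $\square$

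**Corollary 4.2.2.** For every $d\in\{2,3,\dots\}\cup\{\infty\}$ there is a simple twisted plane with bijective twisting map and global dimension $d$.

**Proof.** Take $R=K[t_1,\dots,t_d]$ if $d$ is finite, and $R=K[t]/\langle t^2\rangle$ otherwise. $\square$

# Conclusions

1. Over any field, the subalgebras of twisted planes are exactly the algebras of countable dimension. This remains true for simple planes with bijective twisting map.
2. Itô's theorem has no analogue for associative algebras, even when both factors are polynomial rings in one variable.
3. For every $N$ there is a simple twisted plane in which $x$ and $y$ satisfy no relation of degree at most $N$.
4. The Hochschild homology of any algebra of countable dimension is realized by a twisted plane in all degrees at least three. Every global dimension from two to infinity occurs.

**Open problems**

1. Does every domain of countable dimension embed in a twisted plane that is a domain?
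2. Which algebras embed in finitely presented twisted planes?
3. Can the noetherian twisted planes, or those of finite Gelfand–Kirillov dimension, be classified?

# Bibliography

[1] D. J. Anick, *Non-commutative graded algebras and their Hilbert series*, J. Algebra 78 (1982), 120–140.

[2] A. Atkarskaya, A. Kanel-Belov, E. Plotkin and E. Rips, *Group-like small cancellation theory for rings*, arXiv:2010.02836.

[3] R. M. Bances Hernández, *Clasificación de planos torcidos graduados*, doctoral thesis, Pontificia Universidad Católica del Perú, 2021, arXiv:2305.16429.

[4] R. Bances and C. Valqui, *On the classification of graded twisted planes*, arXiv:1907.09374.

[5] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[6] L. A. Bokut, Y. Chen and Q. Mo, *Gröbner–Shirshov bases and embeddings of algebras*, arXiv:0908.1992.

[7] A. Čap, H. Schichl and J. Vanžura, *On twisted tensor products of algebras*, Comm. Algebra 23 (1995), 4701–4735.

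[8] H. Cartan and S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.

[9] P. M. Cohn, *A remark on the general product of two infinite cyclic groups*, Arch. Math. 7 (1956), 94–99.

[10] A. Conner and P. Goetz, *Classification, Koszulity and Artin–Schelter regularity of certain graded twisted tensor products*, arXiv:1811.10069.

[11] J. A. Guccione, J. J. Guccione and C. Valqui, *Twisted planes*, arXiv:0712.4094.

[12] N. Itô, *Über das Produkt von zwei abelschen Gruppen*, Math. Z. 62 (1955), 400–401.

[13] W. G. Leavitt, *The module type of a ring*, Trans. Amer. Math. Soc. 103 (1962), 113–130.

[14] J. López Peña and G. Navarro, *On the classification and properties of noncommutative duplicates*, arXiv:math/0612188.

[15] A. I. Malcev, *On a representation of nonassociative rings*, Uspekhi Mat. Nauk 7 (1952), 181–185.

[16] A. Muranov, *Diagrams with selection and method for constructing boundedly generated and boundedly simple groups*, arXiv:math/0404472.
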